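\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Hf}{\mathcal{H}}
\newcommand{\Ranexp}{\mathbb{R}_{\mathrm{an},\exp}}
\renewcommand{\epsilon}{\varepsilon}

\title[Almost integer-valued definable functions]{Almost integer-valued definable functions by finite differences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jones and Qiu proved that if a function definable in $\Ranexp$ has small enough exponential growth, and lies within $O(e^{-3n})$ of an integer $m_n$ at each positive integer $n$, then $m_n$ is eventually a polynomial in $n$. We replace their transcendence argument by one application of Cauchy's inequality to a finite difference. Both arguments start from an approximate analytic continuation, due to Wilkie, and we include a short proof of the version we need. We also shorten the proof of their result on functions with integer values on a set such as the primes, and weaken its growth condition.
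\end{abstract}

\maketitle

\section{Introduction}

In \cite{Wilkie}, Wilkie proved a real version of P\'olya's theorem \cite{Polya} on integer-valued entire functions, improving on work of Jones, Thomas and Wilkie \cite{JTW}. It says that a definable function which maps positive integers to integers, and is $O(C^x)$ for some $C<2$, is eventually a polynomial. Here and below, \emph{definable} refers to the o-minimal structure $\Ranexp$ (see \cite{vdDMiller,DMM}), with parameters allowed. Wilkie's theorem has since been extended slightly beyond $2^x$ by Bhardwaj, McCulloch, Ramachandran and Woo \cite{BMRW}.

Jones and Qiu \cite{JQ} treated functions whose values are only near to integers. Our main purpose is to give a simple proof of their theorem, in the following form.

\begin{thm}\label{close}
Let $f:[0,\infty)\to\R$ be definable, with $|f(x)|\ll e^{\delta' x}$ for some $\delta'<1/4$. Let $m_1,m_2,\ldots$ be integers satisfying
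\[
|f(n)-m_n|\ll e^{-3n}.
\]
Then some polynomial $Q$ satisfies $Q(n)=m_n$ for all large $n$.
\end{thm}

This is Theorem 1.1 of \cite{JQ}, with the value $1/4$ for the constant $\delta$ left unspecified there, and without the assumption that $f$ is analytic. The proof also allows any positive number in place of $3$, if $1/4$ is suitably reduced.

The other theorem of \cite{JQ} concerns a set $\A\subseteq\N$ for which there is a $\lambda>0$ with
\begin{equation}\label{density}
\#(\A\cap[0,T])\asymp \frac{T}{(\log T)^\lambda}
\end{equation}
for large $T$. For such a set we obtain the following.

\begin{thm}\label{dense}
Let $f:[0,\infty)\to\R$ be definable and analytic, with $f(\A)\subseteq\Z$. If for some $\alpha>0$ we have
\[
|f(x)|\ll\exp\left(\frac{x}{(\log x)^{\lambda+1+\alpha}}\right)
\]
for large $x$, then $f$ is a polynomial.
\end{thm}

In \cite{JQ} the exponent of $\log x$ is $2\lambda+2+\alpha$. For the primes, then, $4+\alpha$ is lowered to $2+\alpha$.

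We now compare the proofs. Jones and Qiu begin by using results from \cite{Wilkie} to approximate $f$ by a holomorphic function $g$. Following Waldschmidt \cite{Waldschmidt}, they construct an auxiliary polynomial by Siegel's lemma, extrapolate its zeros with a Jensen-type inequality, isolate a branch of the resulting algebraic curve, and appeal to a theorem on integer values of algebraic functions. For Theorem \ref{close} we keep only the first step. Cauchy's inequality for $g$ shows that the $k$th difference of the sequence $m_n$ vanishes at $n=2k,2k+1,2k+2$ when $k$ is large, and this already forces the sequence to be eventually polynomial.

The use of finite differences is P\'olya's, and the device of moving the base point as the order increases is found in \cite{Langley}, \cite[Lemma 5.2]{Wilkie} and \cite[Lemmas 2.1 and 2.2]{BMRW}. These are the arguments closest to ours. They aim at growth near $2^x$, which calls for delicate contour estimates. In \cite{BMRW}, for instance, the order is $10^5$ times the base point, so an error as large as $e^{-3n}$ could not be absorbed. Jones and Qiu remark that they see no clear way to reach their theorem by Wilkie's method. Our observation is that both difficulties disappear if the order is \emph{smaller} than the base point. For entire functions, values close to integers were studied much earlier by Gel'fond, Buck and Pisot; see \cite[\S1.3]{Survey}.

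A reader who accepts Wilkie's approximation, as is done in \cite{JQ}, needs only the two paragraphs proving Theorem \ref{close2}. However, we use $g$ only on a sector rather than on a half-plane, and there it can be constructed quickly. We do this in Section 2 and Theorem \ref{cont}, so that no result of \cite{JQ} or \cite{Wilkie} is assumed. All we take from model theory is o-minimality and the description of definable functions by terms. For Theorem \ref{dense} we do keep the auxiliary polynomial of \cite{JQ}, but a single estimate, made at the first point where it fails to vanish, replaces the induction.

\section{Preliminaries}

Let $\Hf$ be the ordered field of germs at $+\infty$ of definable functions. By o-minimality it is closed under differentiation, and each of its elements has a limit in $\R\cup\{\pm\infty\}$. By a \emph{power series} we always mean a real power series in finitely many variables which converges near the origin.

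Van den Dries, Macintyre and Marker \cite[Corollary 4.7]{DMM} proved that each definable function is given piecewise by finitely many terms, built from real constants, the ring operations, restricted analytic functions, $\exp$ and $\log$. One of these terms represents the germ. Moreover, a restricted analytic function of germs is either eventually zero, or can be expanded about the limit of its arguments. By induction on terms we therefore have:
\begin{itemize}
\item[$(*)$] an $\R$-subalgebra of $\Hf$ equals $\Hf$ if it contains $x$ and is closed under $\exp$, under $\log$ of positive germs, and under substitution of germs tending to $0$ into power series.
\end{itemize}

We use this to write every germ as a convergent series in exponentials. Such descriptions of $\Hf$ are known; see Kaiser and Speissegger \cite[\S2]{KS}, and also \cite{KK} and \cite{Wilkie} for the idea of discarding very small exponentials. The first lemma is the usual argument for grid-based series (compare \cite{vdH}).

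Let $V$ be a real vector subspace of $\Hf$ with no nonzero bounded element, so that its positive elements tend to $+\infty$. Let $K(V)$ consist of the germs
\begin{equation}\label{form}
h=e^{v_0}F(e^{-v_1},\ldots,e^{-v_r}),
\end{equation}
where $F$ is a power series, $v_0,\ldots,v_r\in V$ and $v_1,\ldots,v_r>0$. This is an $\R$-subalgebra of $\Hf$: to add two such germs, take out the larger of the two factors $e^{v_0}$. We call \eqref{form} a \emph{normal form} if $F(0)\ne0$.

\begin{lemma}\label{normal}
Every nonzero $h\in K(V)$ has a normal form. Hence $K(V)$ is a field, and is closed under substitution of germs tending to $0$ into power series.
\end{lemma}

\begin{proof}
In \eqref{form} write $F=\sum c_\mu X^\mu$, and put $\mu\cdot v=\mu_1v_1+\cdots+\mu_rv_r$. By Dickson's lemma, a subset of $\N^r$ has only finitely many minimal elements in the coordinatewise order. The indices $\mu$ with a given value of $\mu\cdot v$ are pairwise incomparable, so they form a finite class. In each class, move the sum of the coefficients to one index of largest degree $|\mu|$. The new coefficient at $\mu$ has modulus at most $\sum_{|\nu|\le|\mu|}|c_\nu|$, which grows at most exponentially with $|\mu|$, so the new series converges. It gives the same germ, by absolute convergence and because all linear relations among the $v_i$ hold on a common half-line. So we may assume that $\mu\mapsto\mu\cdot v$ is injective on the support of $F$.

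Let $\nu_1,\ldots,\nu_p$ be the minimal elements of the support, numbered so that $\nu_1\cdot v$ is smallest. Then $F=\sum_j X^{\nu_j}F_j$ for power series $F_j$ with $F_1(0)\ne0$. Evaluating each $F_j$ at $(e^{-v_1},\ldots,e^{-v_r})$, we get the normal form
\[
h=e^{v_0-\nu_1\cdot v}\Big(F_1+\sum_{j>1}e^{-(\nu_j-\nu_1)\cdot v}F_j\Big).
\]

In a normal form $1/F$ is a power series, so $K(V)$ is a field. If $h\to0$, then $v_0<0$ in a normal form, and $h$ is a power series without constant term in $e^{v_0},e^{-v_1},\ldots,e^{-v_r}$. The last assertion follows by composing series.
\end{proof}

Fix $\theta\in(0,\pi/2)$ and let $S=\{z\ne0:|\arg z|<\theta\}$. A germ \emph{continues} if it is the restriction of a function holomorphic at all points of $S$ of large modulus. We denote that function by the same letter. Limits in $z$ are taken as $|z|\to\infty$, uniformly in $S$.

For $V$ as above put $W=\{v\in V: v=O(x)\}$. We say that $V$ is \emph{admissible} if
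\begin{enumerate}
\item[(a)] $\log x\in V$ and $V\subseteq K(V)$;
\item[(b)] each positive $w\in W$ satisfies $w,w'\in K(W)$, and continues with $\operatorname{Re}w(z)\to+\infty$.
\end{enumerate}
For example, the span of $\ell_1=\log x,\ \ell_2=\log\log x,\ldots$ is admissible, because $\ell_k=e^{\ell_{k+1}}$, $\ell_k'=e^{-\ell_1-\cdots-\ell_k}$ and $\ell_k(z)=\ell_k(|z|)+O(1)$.

If $V$ is admissible, then the field $K(W)$ contains $x$, and it is closed under differentiation by (b) and the chain rule. Also by (b), each nonzero $h\in K(W)$ continues, and its normal form gives
\begin{equation}\label{asymp}
h(z)=e^{v_0(z)}\big(F(0)+o(1)\big).
\end{equation}
In particular $h(z)\neq0$ for large $z$. If the germ $h$ is bounded then $v_0\le0$, and so $h$ has the same limit in $S$ as on the real axis.

\begin{lemma}\label{sector}
Let $V$ be admissible.
\begin{enumerate}
\item[(i)] If $f\in K(V)$ and $|f|\le e^{O(x)}$, then there is a $g\in K(W)$ such that $f-g=O(e^{-Dx})$ for every $D>0$.
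\item[(ii)] If $h\in K(W)$ is $O(x)$ and tends to $+\infty$, then $|h(z)|\sim h(|z|)$ and $\operatorname{Re}h(z)\to+\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We may assume that $f\ne0$, and write $f$ in normal form \eqref{form}. Note that $|v|/x\to\infty$ for $v\in V\setminus W$. If $v_0\notin W$, the growth condition forces $v_0/x\to-\infty$, and $g=0$ will do. If $v_0\in W$, we get $g$ on replacing by $0$ each argument $e^{-v_i}$ of $F$ with $v_i\notin W$.

(ii) The germ $xh'/h$ lies in $K(W)$. By l'H\^opital's rule its limit $s$ is also that of $\log h/\log x$, so $0\le s\le1$. Hence $zh'(z)/h(z)\to s$ in $S$. Integrating along circular arcs gives
\[
h(re^{i\varphi})=\big(e^{is\varphi}+o(1)\big)h(r)
\]
as $r\to\infty$, uniformly for $|\varphi|<\theta$. Both claims follow, as $\cos s\varphi\ge\cos\theta>0$.
\end{proof}

\begin{propn}\label{all}
There is an admissible $V$ with $K(V)=\Hf$.
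\end{propn}

\begin{proof}
The union of a chain of admissible spaces is admissible, so by Zorn's lemma there is a maximal one, $V$. We claim that every $h\in K(V)$ differs from an element of $V$ by a bounded germ.

Suppose that $h$ is a counterexample. Then $V+\R h$ is larger than $V$, has no nonzero bounded element, and satisfies (a). If no element of $h+V$ is $O(x)$, then passing to $V+\R h$ leaves $W$ unchanged, so (b) holds too. Otherwise we may choose the counterexample $h$ to be $O(x)$, and then, by Lemma \ref{sector}(i), to lie in $K(W)$ as well. Now $W$ is replaced by $W+\R h\subseteq K(W)$, and (b) follows from Lemma \ref{sector}(ii) and the closure of $K(W)$ under differentiation. Either way maximality is contradicted, and the claim is proved.

So each $h\in K(V)$ can be written $v+c+u$, with $v\in V$, $c\in\R$ and $u\in K(V)$ tending to $0$. By Lemma \ref{normal}, $e^h=e^ve^ce^u\in K(V)$. If $h>0$ has normal form \eqref{form}, then $\log h=v_0+(\log F)(e^{-v_1},\ldots,e^{-v_r})$, which lies in $K(V)$ by (a). Now apply $(*)$.
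\end{proof}

\section{Functions with values near integers}

We can now read off the form of Wilkie's approximate continuation that serves for both theorems.

\begin{thm}[after Wilkie]\label{cont}
Let $f$ be definable, with $|f(x)|\le e^{O(x)}$ for large $x$, and let $0<\theta<\pi/2$. There is a function $g$, holomorphic for large $z$ in the sector $|\arg z|<\theta$, such that for all positive $D$ and $\epsilon$,
\begin{enumerate}
\item $|f(x)-g(x)|\ll e^{-Dx}$ for large real $x$;
\item $|g(z)|\ll 1+|f(|z|)|^{1+\epsilon}$ for large $z$ in the sector.
\end{enumerate}
\end{thm}

\begin{proof}
Proposition \ref{all} and Lemma \ref{sector}(i) give a $g\in K(W)$ satisfying (1). If the germ $g$ is bounded, then it has a finite limit in the sector and (2) is clear. If not, then by \eqref{asymp} we have $|g(z)|\asymp|e^{w(z)}|$ for some positive $w\in W$, and so $|f(x)|\asymp e^{w(x)}$. Lemma \ref{sector}(ii) gives $|w(z)|\le(1+\epsilon)w(|z|)$ for large $z$, and (2) follows.
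\end{proof}

We turn to Theorem \ref{close}. Write $\Delta u(n)=u(n+1)-u(n)$.

\begin{thm}\label{close2}
Let $f:[0,\infty)\to\R$ be definable, with $|f(x)|\ll e^{\delta' x}$ for some $\delta'<1/4$, and let $m_n$ be integers with $|f(n)-m_n|\ll e^{-3n}$. Then some polynomial $Q$ satisfies $Q(n)=m_n$ for all large $n$.
\end{thm}

\begin{proof}
Fix $\sigma$ with $\max\{\delta',0\}<\sigma<1/4$. Theorem \ref{cont} with $\theta=\pi/4$ gives a $g$ such that $|g(z)|\ll e^{\sigma|z|}$ and $|m_n-g(n)|\ll e^{-3n}$. Let $k$ be large and $n\in\{2k,2k+1,2k+2\}$. We have
\[
\Delta^kg(n)=\int_{[0,1]^k}g^{(k)}(n+t_1+\cdots+t_k)\,dt_1\cdots dt_k .
\]
On a disc of radius $k$ centred at a point of $[n,n+k]$ we have $|\arg z|\le\pi/6$ and $k\le|z|\le4k+2$. So Cauchy's inequality gives $|\Delta^kg(n)|\ll k!\,k^{-k}e^{4\sigma k}$. The absolute values of the coefficients in $\Delta^k$ sum to $2^k$, and therefore
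\begin{equation}\label{key}
|\Delta^km_n|\ll\frac{k!}{k^k}\,e^{4\sigma k}+2^ke^{-6k}.
\end{equation}
This tends to $0$, since $k!/k^k\ll\sqrt{k}\,e^{-k}$ and $4\sigma<1$. But $\Delta^km_n$ is an integer. Hence, for all large $k$,
\[
\Delta^km_{2k}=\Delta^km_{2k+1}=\Delta^km_{2k+2}=0 .
\]

Let $Q_k$ be the polynomial of degree less than $k$ with $Q_k(n)=m_n$ for $2k\le n<3k$. As $\Delta^kQ_k=0$, the three equations above extend this agreement to $2k\le n\le3k+2$. Then $Q_k$ and $Q_{k+1}$ have degree at most $k$ and agree at the $k+1$ points $2k+2,\ldots,3k+2$, so they are equal. Thus $Q_k$ is the same polynomial $Q$ for all large $k$, and $Q(n)=m_n$ for all large $n$.
\end{proof}

If we only know that $|f(n)-m_n|\ll e^{-\eta n}$ for some $\eta>0$, we can pick an integer $a\ge2$ with $a\eta>\log2$ and let $n$ run from $ak$ to $a(k+1)$. The bound in \eqref{key} becomes $k!\,k^{-k}e^{(a+2)\sigma k}+2^ke^{-a\eta k}$, and consecutive polynomials again agree at $k+1$ points. So the conclusion holds whenever $\delta'<1/(a+2)$.

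\section{Functions with integer values on a fairly dense set}

Here we need one more tool, a standard approximate Schwarz lemma which plays the part of Proposition 2.4 of \cite{JQ}.

\begin{lemma}\label{schwarz}
Let $t\in\Z$ and let $\phi$ be holomorphic on the closed disc $|z-t|\le R$. Let $0<\rho<1$ and $N\ge1$, and let $a_1,\ldots,a_N$ be distinct integers in $[t-\rho R,t)$. Then
\[
|\phi(t)|\le\rho^N\max_{|z-t|=R}|\phi(z)|+N\left(\frac{2eR}{N}\right)^N\max_i|\phi(a_i)|.
\]
\end{lemma}

\begin{proof}
Translate so that $t=0$, and put $B(z)=\prod_jR(z-a_j)/(R^2-a_jz)$. Then $|B(z)|=1$ for $|z|=R$, and $|B(0)|\le\rho^N$. By the residue theorem,
\[
\frac{\phi(0)}{B(0)}=\frac1{2\pi i}\int_{|z|=R}\frac{\phi(z)\,dz}{zB(z)}-\sum_{j=1}^N\frac{\phi(a_j)}{a_jB'(a_j)} .
\]
The $N$ distances from $a_j$ to $0$ and to the other $a_l$ are positive integers, none occurring more than twice, so their product is at least $N!/2^N$. Since $0<R^2-a_ja_l\le R^2$ for all $l$, we get $|a_jB'(a_j)|\ge N!/(2R)^N\ge(N/(2eR))^N$. The lemma follows.
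\end{proof}

Let $\A$ satisfy \eqref{density}. Then we can fix $\epsilon\in(0,1/2)$ so small that, for large $t$,
\[
N(t):=\#(\A\cap[2\epsilon t,t))\asymp\frac{t}{(\log t)^\lambda}.
\]
We restate Theorem \ref{dense}.

\begin{thm}
Let $f:[0,\infty)\to\R$ be definable and analytic, with $f(\A)\subseteq\Z$. If $\alpha>0$ and $|f(x)|\ll\exp(x/(\log x)^{\lambda+1+\alpha})$ for large $x$, then $f$ is a polynomial.
\end{thm}

\begin{proof}
Take $g$ from Theorem \ref{cont}, with $\sin\theta>1-\epsilon$. For large $t$ it is holomorphic on the disc $E_t=\{z:|z-t|\le(1-\epsilon)t\}$. For a suitable constant $C$, both $|g|$ on $E_t$ and $|f|$ on $[0,t]$ are at most
\[
G(t)=\exp\left(\frac{Ct}{(\log t)^{\lambda+1+\alpha}}\right).
\]
Put $\beta=\alpha/3$, let $T$ be large, and set
\[
L=\left\lfloor\frac{T}{(\log T)^{\lambda+1+\beta}}\right\rfloor,\qquad
M=\left\lfloor(\log T)^{1+2\beta}\right\rfloor,\qquad
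\omega(t)=\frac{t}{(\log t)^{\lambda+\beta}}.
\]
Below, $t\ge T$, and implied constants are independent of $t$ and $T$. We consider polynomials $P\in\Z[X,Y]$ of degree at most $L$ in $X$ and at most $M$ in $Y$, with coefficients of modulus at most $e^{\omega(T)}$. Since $L\log t\le\omega(t)$ and $M\log G(t)\le C\omega(t)$, they all satisfy
\begin{equation}\label{size}
|P|,\ |\partial P/\partial Y|\le e^{O(\omega(t))}\qquad\text{for }|X|\le2t,\ |Y|\le G(t).
\end{equation}

At least $\exp(\omega(T)T/(\log T)^{\lambda-\beta})$ of these polynomials have nonnegative coefficients. By \eqref{density} and \eqref{size}, the tuple of integers $P(n,f(n))$, for $n\in\A\cap[0,T]$, takes at most $\exp(O(\omega(T)T/(\log T)^\lambda))$ values. So two of these polynomials give the same tuple. Their difference is a nonzero $P$ of the kind considered, with $P(n,f(n))=0$ for all $n\in\A\cap[0,T]$.

Suppose that $P(t,f(t))\ne0$ for some $t\in\A$, and take the least such $t$, so that $t>T$. Let $\phi(z)=P(z,g(z))$. By \eqref{size} we have $|\phi|\le e^{O(\omega(t))}$ on $E_t$. By \eqref{size} and Theorem \ref{cont}(1) with $D=1/\epsilon$,
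\[
|\phi(x)-P(x,f(x))|\le e^{O(\omega(t))-t}\qquad(\epsilon t\le x\le t).
\]
We apply Lemma \ref{schwarz} on $E_t$, with $\rho=(1-2\epsilon)/(1-\epsilon)$, to the $N=N(t)$ points of $\A\cap[2\epsilon t,t)$. As $P(x,f(x))$ vanishes at these points, we get
\[
1\le|P(t,f(t))|\le e^{O(\omega(t))}\left(\rho^N+N\left(\frac{2et}{N}\right)^Ne^{-t}+e^{-t}\right).
\]
Now $\omega(t)=o(N)$ and $N=o(t)$, and the latter gives $N\log(2et/N)=o(t)$. So the right side tends to $0$ as $t\to\infty$, a contradiction if $T$ is large enough. Fixing such a $T$, we find that $P(x,f(x))$ vanishes on $\A$, and hence for all large $x$ by o-minimality.

Thus $f$ is algebraic for large $x$. Differentiating its Puiseux expansion at infinity, we have $f^{(k)}(x)=O(1/x)$ for some $k\ge1$. From now on constants may depend on $k$. For every large $t$, the pigeonhole principle gives points $n_0<\cdots<n_k$ of $\A\cap[2\epsilon t,t)$ with $n_k-n_0\ll(\log t)^\lambda$. By the mean value theorem for divided differences,
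\[
\sum_{i=0}^k\frac{f(n_i)}{\prod_{j\ne i}(n_i-n_j)}=\frac{f^{(k)}(\xi)}{k!}=O(1/t)
\]
for some $\xi\in[n_0,n_k]$. The left side is rational, with denominator at most $\prod_{i<j}(n_j-n_i)\le(\log t)^{O(1)}$, so it is zero when $t$ is large. Therefore $f^{(k)}$ has arbitrarily large zeros. Being definable and analytic, it vanishes identically, and $f$ is a polynomial.
\end{proof}

\end{document}
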